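\documentclass[12pt,a4paper]{amsart}
\usepackage[hmargin=28mm,vmargin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathfrak K}
\newcommand{\Hs}{\mathcal H}
\newcommand{\Nd}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\fm}[1]{\operatorname{\mathsf{#1}}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\lev}{lev}

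\begin{document}

\title{Definable coarse geometry and first-order rigidity for Roe algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that two locally finite metric spaces are coarsely equivalent as soon as the Roe algebra of one embeds elementarily into that of the other. If one of the spaces is definable, for instance a finitely generated recursively presented group, it is enough that the Roe algebras have isomorphic ultrapowers. No geometric hypothesis is needed. Whether definability can be dropped is independent of ZFC.

These results come from a description of the first-order theory of a Roe algebra: a coarse property is expressed by a sentence about the algebra if and only if it is definable in second-order arithmetic.
\end{abstract}

\maketitle

\section{Introduction}

The Roe algebra $C^*(X)$ of a metric space $X$ depends only on the large-scale geometry of $X$. Its $K$-theory is the home of higher indices of elliptic operators on open manifolds (see \cite{WY}). The rigidity problem asks how much of the geometry can be read back from the algebra.

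The purpose of this paper is to recover $X$ from first-order statements about $C^*(X)$, rather than from its isomorphism class. These statements are the formulas of continuous logic \cite{BBHU,FHL}. They are built from norms of $*$-polynomials by continuous functions and by suprema and infima over the unit ball. Two $C^*$-algebras are \emph{elementarily equivalent} if every sentence has the same value in both. An embedding is \emph{elementary} if it preserves the values of all formulas.

\begin{problem}[First-order rigidity]\label{prob}
Let $X$ and $Y$ be locally finite metric spaces.
\begin{enumerate}
\item Does an elementary embedding $C^*(X)\to C^*(Y)$ force $X$ and $Y$ to be coarsely equivalent?
\item Does elementary equivalence of $C^*(X)$ and $C^*(Y)$ force this?
\end{enumerate}
\end{problem}

We first recall what is known for isomorphisms. The implication from $C^*(X)\cong C^*(Y)$ to coarse equivalence was proved under the following successively weaker hypotheses, of which the first four include bounded geometry:
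\begin{itemize}
\item[(a)] Property A, by \v Spakula and Willett \cite{SW};
\item[(b)] compactness of ghost projections on sparse subspaces, by Braga, Chung and Li \cite{BCL}, following \cite{BF};
\item[(c)] absence of sparse subspaces consisting of ghostly measured asymptotic expanders, by Li, \v Spakula and Zhang \cite[Theorem A]{LSZ};
\item[(d)] bounded geometry alone, by Mart\'inez and Vigolo \cite{MV1};
\item[(e)] properness alone, by the same authors \cite{MV2}.
\end{itemize}
For uniform Roe algebras of bounded geometry spaces, unconditional rigidity is due to Baudier, Braga, Farah, Khukhro, Vignati and Willett \cite{BBFKVW}. It was refined to bijective rigidity by Vignati \cite{Vig}, and extended to uniformly locally finite coarse spaces by T.~Zhang \cite{Zha}. These arguments rely on a unitary that implements the isomorphism. Problem~\ref{prob} provides no such unitary: an elementary embedding need not be onto (Remark~\ref{rem:proper}), and elementary equivalence supplies no map between the algebras.

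To state the results we need a notion of definability. \emph{Second-order arithmetic} is the language of $(\N,+,\cdot,\le)$ with quantifiers over numbers and over all subsets of $\N$.

\begin{defn}\label{def:definable}
A \emph{code} is a set $c\subseteq\N$ which, under a fixed computable bijection $\N\cong\N^3$, is the graph of an integer-valued locally finite metric $d_c$ on $\N$. We write $X_c=(\N,d_c)$.
\begin{enumerate}
\item A \emph{coarse property} is a class $\cP$ of locally finite metric spaces closed under coarse equivalence. It is \emph{definable} if the set of codes $c$ with $X_c\in\cP$ is defined by a formula of second-order arithmetic without parameters.
\item A space is \emph{coarsely definable} if its coarse equivalence class is a definable coarse property.
\end{enumerate}
\end{defn}

Coarse equivalence of $X_c$ and $X_{c'}$ is expressed by a formula in $c$ and $c'$. Hence every space given by a computable, or merely definable, metric on $\N$ is coarsely definable. Our main rigidity theorem is the following.

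\begin{introthm}\label{thmA}
For locally finite metric spaces $X$ and $Y$, the following are equivalent:
\begin{enumerate}
\item $X$ and $Y$ are coarsely equivalent;
\item $C^*(X)$ embeds elementarily into $C^*(Y)$.
\end{enumerate}
If one of the two spaces is coarsely definable, these are also equivalent to:
\begin{enumerate}
\item[(3)] $C^*(X)$ and $C^*(Y)$ are elementarily equivalent;
\item[(4)] $C^*(X)$ and $C^*(Y)$ have isomorphic ultrapowers.
\end{enumerate}
\end{introthm}

Every proper metric space is coarsely equivalent to a locally finite one, and isomorphisms are elementary. So the first half of Theorem~\ref{thmA} contains the implication above in all the cases (a)--(e). Our proof does not use these results. It also shows that a fixed finite set of formulas is enough (Theorem~\ref{thm:finite}).

The proof has two steps. The first is a criterion for a sequence of states on a Roe algebra to be a coarse copy of the underlying space (Proposition~\ref{prop:criterion}). It refers only to the values of the states and to the ideal of compact operators. Ghost projections, the obstacle in (b) and (c), are handled by averaging over signs. This idea comes from the concentration inequality of \cite[Proposition 3.2]{MV1}; see also \cite{Zha}.

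The second step is to describe infinitely many states, and all sets of them, with finitely many operators. We place finite-dimensional representations of $SL_3(\Z)$ in the fibres over the points of $X$. Property (T) lets a formula pick out these blocks, up to a small error in trace. Spectral gap has been used for definability before; see \cite{FJP} for quantum expanders in tracial von Neumann algebras. Together, the two steps determine the first-order theory exactly.

\begin{introthm}\label{thmB}
A coarse property $\cP$ is definable if and only if there is a sentence $\sigma$ such that, for every locally finite metric space $X$, the value of $\sigma$ in $C^*(X)$ is $1$ if $X\in\cP$ and $0$ otherwise.

Moreover, $C^*(X)$ and $C^*(Y)$ are elementarily equivalent if and only if $X$ and $Y$ have the same definable coarse properties.
\end{introthm}

For example, among spaces of bounded geometry, each of Property A, coarse embeddability into Hilbert space and condition (c) is detected by one sentence. Theorem~\ref{thmB} also settles Problem~\ref{prob}(2) in general.

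\begin{introthm}\label{thmC}
If ZFC is consistent, it does not decide Problem~\ref{prob}(2).
\begin{enumerate}
\item If $V=L$, then the four conditions of Theorem~\ref{thmA} are equivalent for all locally finite metric spaces.
\item If all projective sets have the Baire property, then there are continuum many pairwise non-quasi-isometric finitely generated groups whose Roe algebras are elementarily equivalent.
\end{enumerate}
\end{introthm}

The rigidity theorem of \cite{LSZ} also concerns the stabilised uniform Roe algebra $C^*_s(X)\cong C^*_u(X)\otimes\K$. For this algebra we obtain the same conclusions in classical first-order logic, in the language $(+,\cdot,{}^*)$ of $*$-rings.

\begin{introthm}\label{thmD}
Let $X$ and $Y$ be metric spaces with bounded geometry.
\begin{enumerate}
\item The $*$-ring $C^*_s(X)$ embeds elementarily into $C^*_s(Y)$ if and only if $X$ and $Y$ are coarsely equivalent.
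\item These $*$-rings are elementarily equivalent if and only if $X$ and $Y$ have the same definable coarse properties.
\end{enumerate}
\end{introthm}

We record two further consequences. The first gives concrete rigid spaces, and the second involves no logic in its statement.

\begin{introcor}\label{corE}
For every finitely generated recursively presented group $G$ there is a sentence whose value in $C^*(Y)$ is $1$ if $Y$ is coarsely equivalent to $G$, and $0$ for all other locally finite metric spaces $Y$.
\end{introcor}

\begin{introcor}\label{corF}
There is a universal $\varepsilon>0$ with the following property. Let $X$ and $Y$ be locally finite metric spaces. If $C^*(X)$ and $C^*(Y)$ can be faithfully represented on one Hilbert space with unit balls at Hausdorff distance less than $\varepsilon$, then $X$ and $Y$ are coarsely equivalent.
\end{introcor}

Our use of property (T) needs projections of unbounded rank in the fibres. For this reason we leave the following question open.

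\begin{question}
Do Theorems~\ref{thmA} and~\ref{thmB} hold for $C^*_s(X)$ in continuous logic, for all spaces with bounded geometry?
\end{question}

\subsection*{Convention}
Metric spaces are non-empty and \emph{locally finite}, that is, all balls are finite. We let $0\in\N$.

\section{Preliminaries}

\subsection{Metric spaces}
We write $B(x,R)$ for a closed ball and $\Nd_R(Z)$ for the closed $R$-neighbourhood of a set $Z$. A space has \emph{bounded geometry} if $\sup_x|B(x,R)|<\infty$ for all $R$. A map $g\colon Y\to X$ is a \emph{coarse embedding} if, for all sequences $(y_j)$ and $(y_j')$, the distances $d(y_j,y_j')$ are bounded exactly when the distances $d(g(y_j),g(y_j'))$ are. It is a \emph{coarse equivalence} if moreover $\Nd_R(g(Y))=X$ for some $R$.

Two subsets $Z,Z'$ \emph{diverge} if $Z'\cap\Nd_R(Z)$ is finite for every $R$. By local finiteness this relation is symmetric, and a finite set diverges from every set.

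\begin{lem}\label{lem:embedding}
Let $g\colon Y\to X$ be finite-to-one. Suppose that $Z,Z'\subseteq Y$ diverge if and only if $g(Z)$ and $g(Z')$ diverge. Then $g$ is a coarse embedding.
\end{lem}

\begin{proof}
First note that if $d(x_j,x_j')\to\infty$ in some space, then $\{x_j\}_{j\in J}$ and $\{x_j'\}_{j\in J}$ diverge for some infinite $J$. This is clear if one of the sequences has a constant subsequence. Otherwise, choose the $n$-th pair so that its points are at distance at least $n$ from each other and from all earlier points.

If $g$ is not a coarse embedding, there are sequences such that one of $d(y_j,y_j')$ and $d(g(y_j),g(y_j'))$ is bounded and the other tends to infinity. No pair $(y_j,y_j')$ then occurs infinitely often. As balls and fibres are finite, $y_j$ and $g(y_j)$ leave every finite set. So on the bounded side the two sets indexed by an infinite $J$ never diverge. On the other side they diverge for some $J$, which is a contradiction.
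\end{proof}

\subsection{Roe-type algebras}
Let $\Hs_0$ be a separable infinite-dimensional Hilbert space and $\Hs=\ell^2(X;\Hs_0)$. Write $\K$ for the compact operators on $\Hs$, and $\chi_Z$ for the projection onto $\ell^2(Z;\Hs_0)$. An operator $a$ is \emph{locally compact} if $\chi_Fa,a\chi_F\in\K$ for all finite $F$. It has \emph{finite propagation} if $\chi_Za\chi_{Z'}=0$ whenever $d(Z,Z')$ is large enough. It is \emph{quasi-local} if $\|\chi_Za\chi_{Z'}\|\to0$ uniformly as $d(Z,Z')\to\infty$.

The Roe algebra $C^*(X)$ is the closure of the locally compact operators of finite propagation. Let $C^*_s(X)$ be the closure of the union of its corners $(1\otimes f)C^*(X)(1\otimes f)$, over finite-rank projections $f$ on $\Hs_0$. Coarsely equivalent spaces have isomorphic Roe algebras \cite[Section 5.1]{WY}. For spaces with bounded geometry the same holds for $C^*_s$ \cite[Theorem 4]{BNW}.

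\begin{defn}
A $C^*$-algebra $A$ on $\Hs$ is \emph{ample over $X$} if it contains $C^*(X)$ and consists of locally compact quasi-local operators. It is \emph{of Roe type over $X$} if it is ample, or if $A=C^*_s(X)$.
\end{defn}

In both cases $\K\subseteq A$. A \emph{diagonal projection} is a sum $w=\sum_xw_x$ of finite-rank projections $w_x\le\chi_{\{x\}}$.

\begin{lem}\label{lem:diagonal}
Let $A$ be of Roe type, $a_1,\dots,a_n\in A$ and $\varepsilon>0$. There is a diagonal projection $w$ with all $w_x\ne0$ such that $wC^*(X)w\subseteq A$ and $\|a_i-wa_i\|<\varepsilon$ for all $i$.
\end{lem}

\begin{proof}
For $C^*_s(X)$ take $w=1\otimes f$ with $f$ large. If $A$ is ample, enumerate $X$ as $x_0,x_1,\dots$ and use local compactness to make $\|(\chi_{\{x_k\}}-w_{x_k})a_i\|<2^{-k-1}\varepsilon$.
\end{proof}

For a non-zero projection $e$ of finite rank, let $\tau_e$ be the state $a\mapsto\Tr(ea)/\rk e$. For projections $p$ and $q$ we have
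\begin{equation}\label{eq:two}
\|pq\|\ge\tau_e(p)+\tau_e(q)-1,
\end{equation}
because $\|p+q\|$ is the norm of $\left(\begin{smallmatrix}p&pq\\qp&q\end{smallmatrix}\right)$ and so is at most $1+\|pq\|$.

\subsection{Formulas}\label{ssec:formulas}
Variables range over the unit ball, and polynomials have no constant term. A \emph{sentence} is a formula without free variables. Two $C^*$-algebras are elementarily equivalent if and only if they have isomorphic ultrapowers for some ultrafilter. This is the Keisler--Shelah theorem \cite[Theorem 5.7]{BBHU}.

We think of $1$ as true and $0$ as false. We write $\neg t=1-t$, and $\wedge$, $\vee$ for minimum and maximum. Put $[t]=(t\vee0)\wedge1$ and $[t]_\alpha^\beta=[(t-\alpha)/(\beta-\alpha)]$. All formulas constructed below use only affine functions, $\wedge$ and $\vee$ as connectives. They are therefore Lipschitz, with constants independent of the algebra.

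It is standard that one may quantify over projections \cite[Section 3.2]{FHL}. Explicitly, a self-adjoint contraction $h$ lies within $4\|h-h^2\|$ of a projection, by functional calculus. Hence a contraction $a$ lies within
\begin{equation}\label{eq:proj}
\pi(a):=7(\|a-a^*\|+\|a-a^2\|)
\end{equation}
of a projection in the same algebra. If $\phi$ is $L$-Lipschitz, its supremum over projections therefore equals the formula $\sup_a(\phi(a)-L\pi(a))$. From now on, the variables $e,f,p,q,r$, with or without primes, range over projections.

\begin{rem}\label{rem:proper}
The proper inclusion $A\subseteq B$ of Roe algebras induced by $\Hs_0\subseteq\Hs_0\oplus\Hs_0$ is elementary. Indeed, a finite tuple from $A$ and an element of $B$ are almost supported on diagonal projections $w\le w'$, with $w\in A$. Some unitary of propagation zero is the identity on the range of $w$ and moves the range of $w'$ into $\ell^2(X;\Hs_0)$. It induces an automorphism of $B$, and the Tarski--Vaught test applies.
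\end{rem}

\section{Rigidity}

In this section we give a criterion for recognising a space from a sequence of states. Let $A$ be of Roe type over $X$. For projections $q,r\in A$, write $q\perp r$ if $qAr\subseteq\K$. We say that $q$ is \emph{large along} $Z\subseteq X$ if there is $R$ with $\inf_{z\in Z}\|q\chi_{B(z,R)}\|>0$. In that case $q$ is also large along every $\Nd_L(Z)$.

\begin{lem}\label{lem:diverge}
If $Z$ and $Z'$ diverge, then $\chi_ZA\chi_{Z'}\subseteq\K$.
\end{lem}

\begin{proof}
Let $a\in A$ and $F=Z'\cap\Nd_R(Z)$. Then $\chi_Za\chi_F$ is compact, and $\chi_Za\chi_{Z'\setminus F}$ is small for large $R$ by quasi-locality.
\end{proof}

The next lemma is a converse.

\begin{lem}\label{lem:signs}
Let $q\perp r$, and let $q$ be large along $Z$. Then $\chi_Zr$ is compact. In particular:
\begin{enumerate}
\item if $Z=X$, then $r$ has finite rank;
\item if $r$ is large along $Z'$, then $Z$ and $Z'$ diverge.
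\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $\chi_Zr$ is not compact. By Lemma~\ref{lem:diagonal} there are $w$, $R$ and $\kappa>0$ such that $w\chi_Zr$ is not compact and $\|qw\chi_{B(z,R)}\|>\kappa$ for all $z\in Z$. Let $Z_0\subseteq Z$ be a maximal set with mutual distances greater than $2R$. Partition $Z$ into sets $C_z\subseteq B(z,2R)$, indexed by $z\in Z_0$. For $z\in Z_0$ choose a unit vector $\zeta_z$ in the range of $w\chi_{B(z,R)}$ with $\|q\zeta_z\|\ge\kappa$. These vectors are orthonormal.

Choose an orthonormal sequence $(\eta_j)$ such that the vectors $\xi_j=w\chi_Zr\eta_j$ have norms bounded away from $0$. Local compactness gives $\|\chi_F\xi_j\|\to0$ for every finite $F$. After passing to a subsequence, there are therefore pairwise disjoint finite sets $F_j\subseteq Z_0$ such that $\xi_j'=\sum_{z\in F_j}\chi_{C_z}\xi_j$ satisfies $\|\xi_j-\xi_j'\|\to0$. Averaging over all choices of signs, we find $\epsilon_z=\pm1$ with
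\[
\Big\|\sum_{z\in F_j}\epsilon_z\|\chi_{C_z}\xi_j\|\,q\zeta_z\Big\|^2\ge\sum_{z\in F_j}\|\chi_{C_z}\xi_j\|^2\|q\zeta_z\|^2\ge\kappa^2\|\xi_j'\|^2.
\]
Let $v$ be the partial isometry that sends $\chi_{C_z}\xi_j$ to $\epsilon_z\|\chi_{C_z}\xi_j\|\zeta_z$ for all $j$ and $z\in F_j$, and vanishes on the orthogonal complement of these vectors. It is locally compact, has propagation at most $3R$, and satisfies $v=wvw=v\chi_Z$. So $v\in A$. Now $\|qvr\eta_j\|=\|qv\xi_j\|$ does not tend to $0$, which contradicts $q\perp r$.

Statement (1) follows at once. For (2), fix $R$ witnessing that $r$ is large along $Z'$. By the first part, $r\chi_{\Nd_{L+R}(Z)}$ is compact for every $L$. If $Z'\cap\Nd_L(Z)$ were infinite, then $\|r\chi_{B(z',R)}\|$ would tend to $0$ along this set.
\end{proof}

Given non-zero finite-rank projections $(e_k)_{k\in\N}$, we say that $q$ \emph{$t$-carries} a set $S\subseteq\N$ if $\tau_{e_k}(q)\ge t$ for all $k\in S$. We now reach the main result of this section.

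\begin{prop}\label{prop:criterion}
Let $A$ be of Roe type over $X$ and let $c$ be a code. Let $(e_k)$ be non-zero finite-rank projections with $\tau_{e_k}(f)\to0$ for every finite-rank projection $f$. Assume the following for all $S,T\subseteq X_c$, where $q$ and $r$ denote projections in $A$.
\begin{itemize}
\item[(R1)] If $q\perp r$ and $q$ $0.2$-carries $\N$, then $r$ has finite rank.
\item[(R2)] If $S$ and $T$ diverge, then they are $0.9$-carried by some $q$ and $r$ respectively, with $q\perp r$.
\item[(R3)] If $S$ and $T$ are $0.2$-carried by some $q$ and $r$ respectively, with $q\perp r$, then they diverge.
\end{itemize}
Then $X$ is coarsely equivalent to $X_c$.
\end{prop}

\begin{proof}
By (R2) with $T=\emptyset$, some $q_0$ $0.9$-carries $\N$. Take $w$ from Lemma~\ref{lem:diagonal} with $\|q_0-wq_0w\|\le0.1$. The projections $w\chi_Z$ lie in $A$, and $\mu_k(Z):=\tau_{e_k}(w\chi_Z)$ defines a finite measure on $X$. We have $\mu_k(X)\ge0.8$, and $\mu_k(F)\to0$ for every finite $F$.

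\emph{Step 1. There are $R$ and a map $g\colon X\to X_c$ with $\mu_{g(x)}(B(x,R))\ge1/2$ for all $x$.}
Suppose not. Then for each $j\in\N$ the set
\[
W_j=\{x:\mu_k(B(x,j))<1/2\text{ for all }k\}
\]
is non-empty. These sets decrease, and their intersection is empty because $\mu_0(X)\ge0.8$. So each of them is infinite.

Put $\varepsilon_j=2^{-j}/20$. We choose distinct points $x_j\in W_j$ such that the finite sets $K_j=\{k:\mu_k(B(x_j,j))>\varepsilon_j\}$ are pairwise disjoint. This can be done recursively: the finitely many measures indexed by $K_0\cup\dots\cup K_{j-1}$ give mass at most $\varepsilon_j$ to all but finitely many balls of radius $j$.

For $Z=\bigcup_jB(x_j,j)$ we get $\mu_k(Z)\le1/2+\sum_j\varepsilon_j=0.6$ for all $k$. So $q=w\chi_{X\setminus Z}$ $0.2$-carries $\N$. The set $Z'=\{x_j:j\in\N\}$ diverges from $X\setminus Z$. By Lemma~\ref{lem:diverge}, the infinite-rank projection $r=w\chi_{Z'}$ satisfies $q\perp r$. This contradicts (R1).

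\emph{Step 2. The map $g$ is a coarse embedding.}
It is finite-to-one, since a finite measure gives mass at least $1/2$ to only finitely many of the balls $B(x,R)$. By \eqref{eq:two}, a projection $q$ that $0.9$-carries $g(Z)$ satisfies $\|q\chi_{B(x,R)}\|\ge0.4$ for $x\in Z$, and so is large along $Z$. Hence, if $g(Z)$ and $g(Z')$ diverge, then $Z$ and $Z'$ diverge by (R2) and Lemma~\ref{lem:signs}(2).

Conversely, let $Z$ and $Z'$ diverge. Then $w\chi_{\Nd_R(Z)}\perp w\chi_{\Nd_R(Z')}$ by Lemma~\ref{lem:diverge}, and these projections $1/2$-carry $g(Z)$ and $g(Z')$. So $g(Z)$ and $g(Z')$ diverge by (R3). Now apply Lemma~\ref{lem:embedding}.

\emph{Step 3. Some neighbourhood of $g(X)$ is all of $X_c$.}
Otherwise an infinite set $T$ diverges from $g(X)$. By (R2) there are $q\perp r$ that $0.9$-carry $g(X)$ and $T$. Then $q$ is large along $X$, so $r$ has finite rank by Lemma~\ref{lem:signs}(1). Thus $\tau_{e_k}(r)\to0$, which is absurd.
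\end{proof}

\section{Scales and spectral gaps}

In this section and the next, $A$ is ample over $X$. The formulas we construct depend on neither $A$ nor $X$.

\subsection{Formulas for projections}
Write $p\preceq q$ for Murray--von Neumann subequivalence in $A$. We begin by detecting finite rank.

\begin{lem}\label{lem:finite}
A projection $p\in A$ has finite rank if and only if every $q\preceq p$ is $\preceq$-comparable with every projection $r\in A$.
\end{lem}

\begin{proof}
Necessity holds because $\K\subseteq A$. Let $p$ have infinite rank, so that $X$ is infinite. We choose distinct points $x_j$, finite sets $F_j$ and unit vectors $\xi_j\in p\Hs$ recursively. First take $x_j$ at distance greater than $j$ from all earlier $x_i$ and $F_i$. The set $G=\Nd_j(\{x_0,\dots,x_j\})$ is finite, so $\chi_Gp$ is compact. Hence there are $\xi_j$ and $F_j\subseteq X\setminus G$ with $\|\xi_j-\chi_{F_j}\xi_j\|\le1/2$.

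Let $T_0$ and $T_1$ consist of the $x_j$ with $j$ even and odd respectively. Let $q_i$ be a diagonal projection with rank one at the points of $T_i$ and rank zero elsewhere. As $T_0$ and $T_1$ diverge, $q_0$ and $q_1$ are incomparable by Lemma~\ref{lem:diverge}.

Also $p\not\preceq q_0$. Indeed, $v^*v=p$ and $vv^*\le q_0$ would give $1=\|v\xi_j\|\le\|\chi_{T_0}v\chi_{F_j}\|+1/2$, although $d(T_0,F_j)\ge j$ and $v$ is quasi-local. So either $p$ and $q_0$ are incomparable, or $q_0\preceq p$ and $q_0$ is incomparable with $q_1$.
\end{proof}

For $L\ge1$ define
\begin{align*}
\fm{sub}_L(p,q)&=\neg\inf_{a_1,\dots,a_L}\Big\|p-\sum_ipa_i^*qa_ip\Big\|,\\
\fm{fin}(p)&=\inf_{q,r}\big(\neg\fm{sub}_1(q,p)\vee\fm{sub}_1(q,r)\vee\fm{sub}_1(r,q)\big),\\
\fm{orth}(q,r)&=\neg\sup_a\inf_f\big(\|qar-qarf\|\vee\neg\fm{fin}(f)\big),\\
\fm{tr}(e,q)&=\inf_{a,a'}\|eqe-eaea'e+ea'eae\|.
\end{align*}

\begin{lem}\label{lem:basic}
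On projections these formulas take values in $[0,1]$, and the following hold.
\begin{enumerate}
\item The formulas $\fm{sub}_L(p,q)$, $\fm{fin}(p)$ and $\fm{orth}(q,r)$ are the indicator functions of $p\preceq q^{\oplus L}$, of $\rk p<\infty$ and of $q\perp r$. If $q$ has finite rank, the first condition means $\rk p\le L\rk q$.
\item If $0<\rk e<\infty$, then $\fm{tr}(e,q)=\tau_e(q)$.
\end{enumerate}
\end{lem}

\begin{proof}
The infima in $\fm{sub}_L$ and $\fm{tr}$ are at most $1$, as one sees by setting their variables to $0$.

(1) If the norm in $\fm{sub}_L$ is less than $1$, the column $b=(qa_ip)_i$ has $b^*b$ invertible in $pAp$. Then $b(b^*b)^{-1/2}$ witnesses $p\preceq q^{\oplus L}$. The entries of any such witness make the norm $0$. The claim about $\fm{fin}$ is now Lemma~\ref{lem:finite}. The inner infimum in $\fm{orth}$ is the essential norm of $qar$. If $qAr\not\subseteq\K$, its image in $A/\K$ contains an element of norm one. This element lifts to a contraction, so the supremum is $1$.

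(2) Commutators have trace zero, so $\fm{tr}(e,q)\ge\tau_e(q)$. For the converse we use the classical weighted shift construction. On $e\Hs$, the eigenvalues $\lambda_i$ of $h=eqe-\tau_e(q)e$ lie in $[-1,1]$ and sum to $0$. Order them greedily, so that the partial sums $t_i=\lambda_1+\dots+\lambda_i$ stay in $[-1,1]$. In a corresponding orthonormal eigenbasis $\xi_1,\dots,\xi_n$, put $a'\xi_i=\xi_{i+1}$ and $a\xi_{i+1}=t_i\xi_i$ for $i<n$, and $a'\xi_n=a\xi_1=0$. Then $aa'-a'a=h$.
\end{proof}

In particular, the sentence $\fm{bdd}=\inf_p\fm{fin}(p)$ has value $1$ if $X$ is finite and $0$ otherwise. Until the end of Section~\ref{sec:arith} we assume that $X=\{x_0,x_1,\dots\}$ is infinite, with the $x_k$ distinct.

\subsection{Almost invariant projections}
Let $\Gamma=SL_3(\Z)$, with its six elementary generators $s_1,\dots,s_6$. This group has property (T) \cite[Chapter 1]{BHV}. So there is $K\ge1$ such that, for every unitary representation $\rho$ and every vector $\xi$,
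\begin{equation}\label{eq:T}
\|\xi-P\xi\|^2\le K\sum_i\|\rho(s_i)\xi-\xi\|^2,
\end{equation}
where $P$ is the projection onto the invariant vectors. Fix $\delta>0$ with $24K\delta^2\le0.01$.

For each prime $\nu$, the group $\Gamma$ acts $2$-transitively on the projective plane over $\mathbb F_\nu$. It therefore has an irreducible representation of dimension $\nu^2+\nu$. Using the trivial representation and Bertrand's postulate, we get an irreducible representation with dimension in $(m/6,m]$ for every integer $m\ge1$.

If $\rho$ is a unitary representation of $\Gamma$ on a closed subspace $p\Hs$, its \emph{tuple} is $\bar u=(\rho(s_i)p)_{i=1}^6$.

\begin{lem}\label{lem:kazhdan}
Let $\bar u$ be the tuple of $\rho$. Let $e$ be a projection of finite rank $n\ge1$ with $\|u_ieu_i^*-e\|\le\delta$ for all $i$. Let $z$ be the projection onto the closed span of the irreducible subrepresentations of $\rho$ of dimension at most $2n$. Then $\tau_e(z)\ge0.99$.
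\end{lem}

\begin{proof}
The group $\Gamma$ acts by conjugation on the Hilbert--Schmidt operators on $p\Hs$. Put $e_0=pep$, and let $h$ be its projection onto the invariant operators. The operator $u_ieu_i^*-e$ has rank at most $2n$, and it is the orthogonal sum of $u_ie_0u_i^*-e_0$ and $e_0-e$. By \eqref{eq:T},
\[
n-\|h\|_2^2=\|e-e_0\|_2^2+\|e_0-h\|_2^2\le K\sum_i\|u_ieu_i^*-e\|_2^2\le12K\delta^2n.
\]
The operator $h$ lies in the closed convex hull of the orbit of $e_0$. So $0\le h\le1$, and $\Tr(hz')\le\Tr(ez')$ for every invariant projection $z'\le p$. In particular $\Tr h\le n$.

Since $h$ commutes with $\rho$, it commutes with $z$. Its eigenspaces in $(p-z)\Hs$ for non-zero eigenvalues are invariant, so they have dimension greater than $2n$. These eigenvalues are therefore below $1/2$, and
\[
\|h\|_2^2\le\Tr(ez)+\tfrac12\Tr(e(p-z))\le\tfrac n2(1+\tau_e(z)).
\]
Together the two estimates give $\tau_e(z)\ge1-24K\delta^2$.
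\end{proof}

\subsection{Scales}
For an arbitrary $6$-tuple $\bar u$ of contractions in $A$, put
\[
\partial(\bar u,e)=\frac4\delta\max_i\|u_ieu_i^*-e\|+5\big(1-(\fm{fin}(e)\wedge\|e\|)\big).
\]
For $0\le i\le4$ let $D_i=D_i(\bar u)$ be the set of projections with $\partial(\bar u,e)\le i$. Its elements are non-zero, have finite rank, and satisfy the inequalities in Lemma~\ref{lem:kazhdan}.

We cannot quantify over $D_i$ exactly, so we use the following substitutes. For $0\le i\le3$ and a $[0,1]$-valued formula $\phi$, let
\[
\exists_ie\,\phi=\sup_e\big([i+1-\partial(\bar u,e)]\wedge\phi\big),\qquad\forall_ie\,\phi=\neg\exists_ie\,\neg\phi.
\]
With $\sup\emptyset=0$ and $\inf\emptyset=1$, we have
\begin{equation}\label{eq:Q}
\sup_{D_i}\phi\le\exists_ie\,\phi\le\sup_{D_{i+1}}\phi,\qquad\inf_{D_{i+1}}\phi\le\forall_ie\,\phi\le\inf_{D_i}\phi.
\end{equation}
Put $\fm{eq}(e,f)=\fm{sub}_4(e,f)\wedge\fm{sub}_4(f,e)$.

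\begin{defn}
The tuple $\bar u$ is a \emph{scale} if:
\begin{itemize}
\item[(S1)] the projections in $D_1$ have unbounded ranks;
\item[(S2)] for $e,f\in D_3$, the inequality $\rk e\le100\rk f$ implies $\rk e\le4\rk f$;
\item[(S3)] for every $e\in D_3$ there is $f\in D_1$ with $\fm{eq}(e,f)=1$.
\end{itemize}
\end{defn}

For a scale, $\rk e\le4\rk f$ is a total preorder on $D_3$ by (S2). By (S1) its classes are ordered like $\N$. This defines the \emph{level} $\lev\colon D_3\to\N$, and by (S3) every level occurs in $D_1$. If $m_k$ is the least rank at level $k$, then
\begin{equation}\label{eq:levels}
m_k\le\rk e\le4m_k\quad\text{when }\lev e=k,\qquad\text{and}\qquad m_{k+1}>100m_k.
\end{equation}
Let $\fm{scale}(\bar u)$ be the minimum of the three formulas
\begin{gather*}
\inf_f\big(\neg\fm{fin}(f)\vee\exists_0e\,\fm{sub}_1(f,e)\big),\\
\forall_3e\,\forall_3f\,\big(\neg\fm{sub}_{100}(e,f)\vee\fm{sub}_4(e,f)\big),\qquad\forall_3e\,\exists_0f\,\fm{eq}(e,f).
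\end{gather*}
By \eqref{eq:Q}, if $\fm{scale}(\bar u)>0$ then $\bar u$ is a scale. If (S1)--(S3) hold with $D_0$ and $D_4$ in place of $D_1$ and $D_3$, then $\fm{scale}(\bar u)=1$.

\begin{lem}\label{lem:standard}
There are a tuple $\bar u$ with $\fm{scale}(\bar u)=1$ and projections $p_k\le\chi_{\{x_k\}}$ in $D_0$ of level $k$, such that $\tau_e(p_k)\ge0.98$ for every $e\in D_3$ of level $k$.
\end{lem}

\begin{proof}
Choose irreducible representations $\rho_k$ of finite dimensions $n_k$ with $n_{k+1}\ge1000n_k$. Let $\rho_k$ act on the range of a projection $p_k\le\chi_{\{x_k\}}$. The tuple $\bar u$ of $\bigoplus_k\rho_k$ lies in $C^*(X)$, and $p_k\in D_0$.

Let $e\in D_4$ have rank $n$. Lemma~\ref{lem:kazhdan} gives $\tau_e(p_0+\dots+p_k)\ge0.99$, where $k$ is the largest index with $n_k\le2n$. Then $0.99n\le n_0+\dots+n_k\le1.01n_k$, and so $n_k/2\le n\le2n_k$. Moreover $\tau_e(p_0+\dots+p_{k-1})\le n_k/(999n)<0.01$, whence $\tau_e(p_k)\ge0.98$.

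Two elements of $D_4$ with the same $k$ have ranks within a factor $4$. Otherwise their ranks differ by a factor of at least $250$. So (S1)--(S3) hold for $D_0$ and $D_4$, and $k$ is the level.
\end{proof}

\section{Second-order arithmetic}\label{sec:arith}

Throughout this section $\bar u$ is an arbitrary scale. Its levels play the role of the natural numbers, and we show that further tuples describe all sets of levels. For a $6$-tuple $\bar b$, define
\[
\fm{cov}(\bar b,e,f)=\sup_q\Big(\fm{sub}_2(q,f)\wedge\forall_0^{\bar b}e'\,\big(\neg\fm{sub}_1(e',e)\vee\fm{tr}(e',q)\big)\Big).
\]
Here $\forall_0^{\bar b}$ is formed with $\bar b$ in place of $\bar u$. Quantifiers without a superscript, and the sets $D_i$, refer to $\bar u$.

\begin{lem}\label{lem:coding}
For every strictly increasing $g\colon\N\to\N$ there is a tuple $\bar b$ such that, for all $e,f\in D_3$,
\[
\fm{cov}(\bar b,e,f)\ge0.99\ \text{ if }g(\lev e)\le\lev f,\qquad\fm{cov}(\bar b,e,f)\le0.16\ \text{ otherwise}.
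\]
\end{lem}

\begin{proof}
Let $m_j$ be as in \eqref{eq:levels}. Choose an irreducible representation $\rho_j$ with $m_j/6<\dim\rho_j\le m_j$. Since $g(j)\ge j$, some multiple of $\rho_j$ has dimension in $(m_{g(j)}/2,m_{g(j)}]$. Let it act on the range of a projection $z_j\le\chi_{\{x_j\}}$. Let $\bar b$ be the tuple of the direct sum of these multiples; it lies in $C^*(X)$. Write $j=\lev e$ and $k=\lev f$.

Suppose that $g(j)\le k$. Then $q=z_0+\dots+z_j$ has rank at most $m_0+\dots+m_k\le2\rk f$. Let $e'\in D_1(\bar b)$ with $\rk e'\le\rk e$. For $i>j$ we have $\dim\rho_i>8m_j\ge2\rk e'$. So Lemma~\ref{lem:kazhdan} gives $\tau_{e'}(q)\ge0.99$, and the first estimate follows from \eqref{eq:Q}.

Suppose that $g(j)>k$, and let $\rk q\le2\rk f$. Write $z_j$ as a sum of orthogonal projections $e'$ onto copies of $\rho_j$. Each of them lies in $D_0(\bar b)$ and has rank at most $\rk e$. The average of the numbers $\tau_{e'}(q)$ is
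\[
\tau_{z_j}(q)\le\frac{8m_k}{m_{g(j)}/2}\le0.16.
\]
The second estimate follows from \eqref{eq:Q}.
\end{proof}

\begin{prop}\label{prop:interpret}
For every scale $\bar u$, certain $6$-tuples $\bar b$ are designated as \emph{names} of subsets of $\N$, each naming one set, so that the following hold.
\begin{enumerate}
\item There is a $[0,1]$-valued formula $\fm{name}(\bar u,\bar b)$ which is positive only on names. Every subset of $\N$ has a name at which this formula equals $1$.
\item For every formula $\theta$ of second-order arithmetic there is a $[0,1]$-valued formula $\widehat\theta$, with the additional variables $\bar u$, that computes the truth value of $\theta$. Here numbers are represented by arbitrary elements of $D_2$ of that level, and sets by arbitrary names.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\fm{rel}(\bar b,e,f)=[\fm{cov}(\bar b,e,f)]_{0.4}^{0.6}$. Call $\bar b$ \emph{sharp} if, on $D_2\times D_2$, this formula takes only the values $0$ and $1$ and depends only on levels. It then defines a relation $R_{\bar b}\subseteq\N^2$. Let $\fm{gap}(\bar u,\bar b)$ be
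\begin{multline*}
\forall_2e\,\forall_2e'\,\forall_2f\,\forall_2f'\,\Big(\neg\fm{eq}(e,e')\vee\neg\fm{eq}(f,f')\\
\vee[\fm{cov}(\bar b,e,f)]_{0.6}^{0.8}\vee\neg[\fm{cov}(\bar b,e',f')]_{0.2}^{0.4}\Big).
\end{multline*}
Suppose that this is positive. By \eqref{eq:Q}, for each pair of levels the values of $\fm{cov}$ on $D_2\times D_2$ are either all above $0.6$ or all below $0.4$. So $\bar b$ is sharp. For the tuples of Lemma~\ref{lem:coding}, $\fm{gap}$ equals $1$.

Consider first-order formulas about $(\N,\le)$ and relations $R_{\bar b}$ with $\bar b$ sharp. We translate $\le$ by $\fm{sub}_4$, $R_{\bar b}$ by $\fm{rel}$, the connectives by $\neg,\wedge,\vee$, and the existential quantifier by $\exists_1$. Every level occurs in $D_1$. So \eqref{eq:Q} and induction show that the translation computes the truth value whenever its arguments lie in $D_2$.

One such formula says that $R_{\bar b}=\{(j,k):g(j)\le k\}$ for a strictly increasing function $g$. Let $\fm{name}$ be the minimum of its translation and $\fm{gap}$. A \emph{name} is a sharp tuple whose relation has this form, and it names the set
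\[
S_g=\{n:g(n+1)=g(n)+1\}.
\]
Every subset of $\N$ is of the form $S_g$. By Lemma~\ref{lem:coding}, every $g$ comes from a tuple with $\fm{name}=1$. This proves (1).

It follows that $\sup_{\bar b}(\fm{name}(\bar u,\bar b)\wedge\phi)$ correctly translates an existential quantifier over strictly increasing functions. We can thus quantify over all sets $S_g$. It remains to define addition and multiplication; zero and successor are definable from $\le$. Now $j+k=l$ if and only if some $g$ satisfies $g(0)=j$, $g(k)=l$ and $g(n+1)=g(n)+1$ for all $n$. Likewise, $jk=l$ if and only if some $g$ satisfies $g(0)=0$, $g(k)=l+k$ and $g(n+1)=g(n)+j+1$ for all $n$. This proves (2).
\end{proof}

\section{Proofs of the main theorems}

\subsection{The case of Roe algebras}
We now express the criterion of Proposition~\ref{prop:criterion} by a single formula.

\begin{prop}\label{prop:geo}
There is a $[0,1]$-valued formula $\fm{geo}(\bar u,\bar c)$ such that the following hold in every ample algebra over an infinite space $X$.
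\begin{enumerate}
\item If $\fm{geo}(\bar u,\bar c)>0$, then $\bar u$ is a scale and $\bar c$ names a code $c$ such that $X_c$ is coarsely equivalent to $X$.
\item There are $\bar u$ and $\bar c$ with $\fm{geo}(\bar u,\bar c)=1$.
\end{enumerate}
\end{prop}

\begin{proof}
We suppress $\bar u$. Let $\fm{in}(e,\bar b)$, $\fm{all}(\bar b)$, $\fm{code}(\bar c)$ and $\fm{div}(\bar c,\bar b,\bar b')$ be the translations of ``$n\in S$'', ``$S=\N$'', ``$c$ is a code'' and ``$S$ and $T$ diverge in $X_c$''. Put
\begin{align*}
\fm{strong}(\bar b,q)&=\forall_1e\,\big(\neg\fm{in}(e,\bar b)\vee[\fm{tr}(e,q)]_{0.9}^{0.95}\big),\\
\fm{weak}(\bar b,q)&=\forall_1e\,\Big(\neg\fm{in}(e,\bar b)\vee\exists_1f\,\big(\fm{eq}(e,f)\wedge[\fm{tr}(f,q)]_{0.1}^{0.2}\big)\Big),\\
\gamma_1&=\neg\fm{all}(\bar b)\vee\inf_{q,r}\big(\neg\fm{weak}(\bar b,q)\vee\neg\fm{orth}(q,r)\vee\fm{fin}(r)\big),\\
\gamma_2&=\neg\fm{div}(\bar c,\bar b,\bar b')\vee\sup_{q,r}\big(\fm{orth}(q,r)\wedge\fm{strong}(\bar b,q)\wedge\fm{strong}(\bar b',r)\big),\\
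\gamma_3&=\fm{div}(\bar c,\bar b,\bar b')\vee\neg\sup_{q,r}\big(\fm{orth}(q,r)\wedge\fm{weak}(\bar b,q)\wedge\fm{weak}(\bar b',r)\big).
\end{align*}
Let $\fm{geo}$ be the minimum of $\fm{scale}(\bar u)$, $\fm{name}(\bar c)$, $\fm{code}(\bar c)$ and
\[
\inf_{\bar b,\bar b'}\big(\neg\fm{name}(\bar b)\vee\neg\fm{name}(\bar b')\vee(\gamma_1\wedge\gamma_2\wedge\gamma_3)\big).
\]

(1) If $\fm{geo}>0$, then $\bar u$ is a scale and $\bar c$ names a code $c$. Choose $e_k\in D_1$ of level $k$. Then $\rk e_k\to\infty$, so $\tau_{e_k}(f)\to0$ for every finite-rank projection $f$. If $\bar b$ names $S$, then \eqref{eq:Q} gives
\[
\fm{strong}(\bar b,q)>0\Longrightarrow q\text{ $0.9$-carries }S,\qquad q\text{ $0.2$-carries }S\Longrightarrow\fm{weak}(\bar b,q)=1.
\]
Any $S$ and $T$ have names at which $\fm{name}$ equals $1$, and at these names $\gamma_1$, $\gamma_2$ and $\gamma_3$ are positive. This yields (R1), (R2) and (R3) respectively, so Proposition~\ref{prop:criterion} applies.

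(2) Take $\bar u$ and $(p_k)$ from Lemma~\ref{lem:standard}. Let $c$ be the code of the metric $(j,k)\mapsto\lceil d(x_j,x_k)\rceil$, and identify $X_c$ with $X$ as a set. The two metrics have the same divergent pairs of sets. Let $\bar c$ name $c$, with $\fm{name}(\bar c)=1$. We must show that $\gamma_1=\gamma_2=\gamma_3=1$ for arbitrary names $\bar b$ and $\bar b'$ of sets $S$ and $T$.

The projection $p_S=\sum_{k\in S}p_k$ lies in $A$, and $\fm{strong}(\bar b,p_S)=1$ by Lemma~\ref{lem:standard}. If $S$ and $T$ diverge, then $p_S\perp p_T$ by Lemma~\ref{lem:diverge}. So $\gamma_2=1$.

Suppose that $\fm{weak}(\bar b,q)>0$. For each $k\in S$ there is $f\in D_2$ of level $k$ with $\tau_f(q)>0.1$. As $\tau_f(p_k)\ge0.98$, inequality \eqref{eq:two} gives $\|qp_k\|\ge0.08$. So $q$ is large along $S$. The two parts of Lemma~\ref{lem:signs} now give $\gamma_1=1$ and $\gamma_3=1$.
\end{proof}

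\begin{proof}[Proof of Theorem~\ref{thmB}]
Let $\cP$ be defined by $\theta$, and put
\[
\sigma_0=\sup_{\bar u,\bar c}\big(\fm{geo}(\bar u,\bar c)\wedge\widehat\theta(\bar u,\bar c)\big).
\]
Let $X$ be infinite. Wherever $\fm{geo}$ is positive, $\widehat\theta$ equals $1$ if $X\in\cP$ and $0$ otherwise, by Propositions~\ref{prop:interpret} and~\ref{prop:geo}. Since $\fm{geo}$ attains the value $1$, the sentence $\sigma_0$ has the required value. All finite spaces are coarsely equivalent. We take $\sigma=\fm{bdd}\vee\sigma_0$ if they belong to $\cP$, and $\sigma=\neg\fm{bdd}\wedge\sigma_0$ otherwise. In particular, spaces with elementarily equivalent Roe algebras have the same definable coarse properties.

For the converse, call a sentence \emph{rational} if its $*$-polynomials have coefficients in $\mathbb Q(i)$ and its connectives are polynomials over $\mathbb Q$. By the Weierstrass theorem, every sentence is a limit of rational ones, uniformly over all $C^*$-algebras.

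An operator on $\ell^2(\N;\Hs_0)$ is described by its matrix, hence by a subset of $\N$. The algebraic operations, rational bounds on norms, local compactness and finite propagation for $d_c$ are arithmetical in these descriptions and in $c$. Membership in $C^*(X_c)$ is therefore definable. Suprema and infima over its unit ball are expressed by set quantifiers. So, for rational $\sigma$ and $t\in\mathbb Q$, the coarse property ``$\sigma$ has value greater than $t$ in $C^*(X)$'' is definable.

Hence spaces with the same definable coarse properties give the same value to all rational sentences, and so to all sentences. Finally, if a sentence computes the indicator function of $\cP$, approximate it within $1/4$ by a rational one and take $t=1/2$.
\end{proof}

The next theorem is a finitary form of the first half of Theorem~\ref{thmA}.

\begin{thm}\label{thm:finite}
There is a finite set $\Delta$ of formulas with the following property. Let $A$ and $B$ be ample over $X$ and $Y$. Let $\Phi$ be any map from the unit ball of $A$ to that of $B$ which sends projections to projections and changes the value of each formula in $\Delta$ by less than $1$. Then $X$ and $Y$ are coarsely equivalent.
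\end{thm}

\begin{proof}
Let $\Delta$ consist of $\fm{bdd}$, $\fm{geo}$, $[2-\partial(\bar u,e)]$, and the translations of ``$n=0$'', ``$n'=n+1$'' and ``$n\in S$''. Because of $\fm{bdd}$, we may assume that both spaces are infinite.

Choose $\bar u$ and $\bar c$ in $A$ with $\fm{geo}(\bar u,\bar c)=1$. Then $\fm{geo}(\Phi\bar u,\Phi\bar c)>0$. So $\bar c$ and $\Phi\bar c$ name codes $c$ and $c'$ of spaces coarsely equivalent to $X$ and $Y$ respectively. Choose $e_k\in D_1(\bar u)$ of level $k$. The third formula shows that $\Phi(e_k)\in D_2(\Phi\bar u)$. On these arguments the three translations take only the values $0$ and $1$, so $\Phi$ preserves them. By induction $\Phi(e_k)$ has level $k$, and then $c=c'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Condition (1) makes the Roe algebras isomorphic, so it implies the others. Theorem~\ref{thm:finite} gives (2)$\Rightarrow$(1), and (3)$\Leftrightarrow$(4) is the Keisler--Shelah theorem. For (3)$\Rightarrow$(1), apply Theorem~\ref{thmB} to the coarse equivalence class of the coarsely definable space.
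\end{proof}

\begin{proof}[Proof of Corollary~\ref{corF}]
Let $A$ and $B$ be the two represented algebras. By induction on formulas, there is a constant $C$ depending only on $\Delta$ such that
\[
|\phi^A(\bar a)-\phi^B(\bar b)|\le C\big(\varepsilon+\max_i\|a_i-b_i\|\big)\qquad(\phi\in\Delta).
\]
By \eqref{eq:proj}, every projection in $A$ lies within $36\varepsilon$ of a projection in $B$. So some map between the unit balls preserves projections and moves each element by at most $36\varepsilon$. Theorem~\ref{thm:finite} applies once $37C\varepsilon<1$.
\end{proof}

\subsection{The case of uniform Roe algebras}
Classical formulas can express exact commutation, so property (T) is not needed here.

\begin{proof}[Proof of Theorem~\ref{thmD}]
Let $A=C^*_s(X)$. The following notions are definable in the $*$-ring $A$:
\begin{itemize}
\item positivity, since the positive elements are those of the form $a^*a$;
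\item being a contraction, by $a^*a-(a^*a)^2\ge0$;
\item being a rank-one projection, that is, a minimal non-zero one;
\item $\tau_e(q)\ge m/10$ for a rank-one projection $e$ and a fixed integer $m$, by $10eqe-me\ge0$.
\end{itemize}
For $a\in A$, let $E(a)$ be the set of rank-one projections $e$ with $ae=ea\ne0$. Suppose that its elements are pairwise orthogonal. Then $E(a)$ is countable, and every binary relation on it has the form $\{(e,f):ebf\ne0\}$ for a compact operator $b$. So we can quantify over all binary relations on $E(a)$.

In particular, one formula says that $E(a)$ is orthogonal and that $b$ orders it like $\N$, say as $e_0,e_1,\dots$. Call such a pair $(a,b)$ a \emph{ruler}. A ruler lets us quantify over all subsets of $\N$ and all functions $\N\to\N$. As in Proposition~\ref{prop:interpret}, it therefore interprets second-order arithmetic. Every orthogonal sequence $(e_k)$ of rank-one projections comes from a ruler, with $a=\sum_k2^{-k}e_k$.

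A projection has infinite rank if and only if it majorises all of $E(a)$ for some ruler. Also, $q\perp r$ if and only if for each $a'\in A$ there is a finite-rank projection $f$ such that $qa'r-qa'rf$ is a contraction. Indeed, this bounds the essential norm on the linear space $qAr$. So both notions are definable, and one sentence detects whether $X$ is finite.

Let $X$ be infinite. By the above, one formula $\fm{geo}'(a,b,b')$ says that $(a,b)$ is a ruler, that $b'$ describes a code $c$, and that (R1)--(R3) hold. The states $\tau_{e_k}$ tend to $0$ on $\K$, because the $e_k$ are orthogonal. By Proposition~\ref{prop:criterion}, the formula implies that $X_c$ is coarsely equivalent to $X$. It has a solution: take $e_k=\chi_{\{x_k\}}(1\otimes f_0)$, with $f_0$ a fixed rank-one projection on $\Hs_0$, and the code of $\lceil d(x_j,x_k)\rceil$. Then (R2) follows from Lemma~\ref{lem:diverge}, and (R1) and (R3) from Lemma~\ref{lem:signs}.

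An elementary embedding carries a solution to a solution. It preserves the code, since for each $k$ the statement $k\in c$ is a formula in $(a,b,b')$. Together with the coarse invariance of $C^*_s$, this gives (1).

A coarse property defined by $\theta$ holds for $X$ if and only if $\theta(c)$ holds for some solution, and this is expressed by a sentence. Conversely, let $\sigma$ be a $*$-ring sentence. Consider the property of being coarsely equivalent to a bounded geometry space $Z$ such that $C^*_s(Z)$ satisfies $\sigma$. It is definable, by the description of operators through matrices used for Theorem~\ref{thmB}. This gives (2).
\end{proof}

\section{Rigid and non-rigid metric spaces}

We finish with the examples and the independence result.

\begin{proof}[Proof of Corollary~\ref{corE}]
We may assume that $G$ is infinite. Equality of two words in $G$ is a recursively enumerable relation. List the elements of $G$ in the order of their shortlex-least representatives. The word metric then becomes an arithmetical function on $\N^2$. So $G$ is coarsely definable, and Theorem~\ref{thmB} applies.
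\end{proof}

The last proof follows the pattern of Ajtai's theorem on second-order equivalence of countable structures \cite{Ajt}. We use three known facts.
\begin{itemize}
\item[(i)] If $V=L$, the subsets of $\N$ have a well-ordering that is definable in second-order arithmetic without parameters \cite[Chapter 25]{Jech}.
\item[(ii)] If ZFC is consistent, then so is ZFC together with the statement that all projective sets have the Baire property \cite{She}.
\item[(iii)] Quasi-isometry is a non-smooth Borel equivalence relation on the Polish space of marked finitely generated groups \cite{Tho}. By the dichotomy of \cite{HKL}, there is thus a Borel map $z\mapsto G_z$ on $\{0,1\}^\N$ such that $G_z$ and $G_{z'}$ are quasi-isometric exactly when $z$ and $z'$ differ in finitely many places.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thmC}]
(1) Finite spaces are coarsely definable. For infinite $X$, let $c(X)$ be the least code of a space coarsely equivalent to $X$, in the well-ordering from (i). For each $n$, the condition $n\in c(X)$ is a definable coarse property. If $C^*(X)$ and $C^*(Y)$ are elementarily equivalent, Theorem~\ref{thmB} therefore gives $c(X)=c(Y)$.

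(2) For finitely generated groups, quasi-isometry is the same as coarse equivalence. So, for each definable coarse property $\cP$, the set $\{z:G_z\in\cP\}$ is projective and invariant under finite changes. By the topological zero--one law \cite[Theorem 8.47]{Kec}, it is meagre or comeagre. There are only countably many such $\cP$. Hence the groups $G_z$ have the same definable coarse properties for all $z$ in some comeagre set, and their Roe algebras are elementarily equivalent by Theorem~\ref{thmB}. This set has the cardinality of the continuum, and each quasi-isometry class corresponds to countably many $z$.

Independence follows from (ii) and the relative consistency of $V=L$.
\end{proof}

\end{document}
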